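\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SN}{SN}

\title[Almost decomposable maps]{All $(n-n^{1/2-\delta})$-positive linear maps from $M_n(\C)$ to $M_n(\C)$ are almost decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a state on $\C^n\otimes\C^n$ with positive partial transpose (PPT) and least eigenvalue $\lambda>0$ has Schmidt number at most $n-\lfloor c\sqrt n/\log^{3/2}(1/\lambda)\rfloor$. Hence, for fixed $\delta>0$, every $(n-n^{1/2-\delta})$-positive map on $M_n(\C)$ is decomposable up to a stretched-exponentially small error. We also show that the exponent $1/2$ is optimal. Thus the largest Schmidt number that a PPT state retains under quasi-polynomially small white noise is $n-n^{1/2+o(1)}$.
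\end{abstract}

\maketitle

\section{Introduction}

Write $M_n=M_n(\C)$, where $n\ge2$. We identify $\C^n\otimes\C^n$ with $M_n$ by sending $e_i\otimes e_j$ to the matrix unit $E_{ij}$, so that Schmidt rank becomes matrix rank. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. Singular values are listed in \emph{increasing} order, $s_1(A)\le\dots\le s_n(A)$. Thus $A$ has rank at most $n-K$ exactly when $s_K(A)=0$.

\begin{defn}
A linear map $\phi:M_n\to M_n$ is \emph{$k$-positive} if $id_k\otimes\phi$ preserves positive semi-definiteness. It is \emph{decomposable} if $\phi(X)=\phi_1(X)+\phi_2(X^t)$ with $\phi_1,\phi_2$ completely positive.
\end{defn}

\begin{defn}
Let $\rho\ge0$ act on $\C^n\otimes\C^n$. Its \emph{Schmidt number} $\SN(\rho)$ is the least $k$ such that $\rho=\sum_j z_jz_j^*$ with all $z_j$ of rank at most $k$ \cite{TH}. We call $\rho$ \emph{PPT} if its partial transpose $\rho^\Gamma$ is positive semi-definite, and a \emph{state} if $\Tr\rho=1$. Its least eigenvalue is $\lambda_{\min}(\rho)$.
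\end{defn}

Pair $\phi$ with $\rho$ by $\Tr(C_\phi\rho)$, where $C_\phi=\sum_{i,j}E_{ij}\otimes\phi(E_{ij})$ is the Choi matrix. Then the $k$-positive maps are dual to the operators of Schmidt number at most $k$, and the decomposable maps are dual to the PPT operators (see \cite{Kye}). The two halves of the following question are therefore equivalent.

\begin{quest}
For which $K$ is every $(n-K)$-positive map on $M_n$ decomposable? For which $K$ does every PPT state on $\C^n\otimes\C^n$ have Schmidt number at most $n-K$?
\end{quest}

Yang, Leung and Tang \cite{YLT}, and independently Choi, showed that $K=1$ works for $n=3$. This settled conjectures of Kye \cite{Kye} and of Sanpera, Bru{\ss} and Lewenstein \cite{SBL}. The conjecture that $K=1$ works for every $n$ appears in \cite{CMW}. The case $n=4$ was recently proved by Lee \cite{Lee} and by Diebra, Romero-Pallej\`a and Sanpera \cite{DRS}, and Singh \cite{Singh} showed that $K=2$ fails there.

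In large dimensions the progress has come from examples. PPT states of Schmidt number about $n/4$ and $n/2$ were found in \cite{HLLM} and \cite{PV}. Johnston and Lovitz \cite{JL} then reached $n-\lfloor\sqrt{2n-1}\rfloor$, using states exponentially close to separable ones. This raises the question whether a deficit of order $\sqrt n$ is forced by the PPT condition or is an artifact of the construction.

We show that it is forced, up to logarithmic factors, once a very small amount of noise is present. Our main result (Theorem~\ref{main}) is that every PPT state of full rank satisfies
\begin{equation}\label{bound}
\SN(\rho)\le n-\left\lfloor\frac{c\sqrt n}{\log^{3/2}\bigl(1/\lambda_{\min}(\rho)\bigr)}\right\rfloor ,
\end{equation}
where $c>0$ is an absolute constant. In particular, for fixed $\delta\in(0,1/2)$ and large $n$, \emph{every} PPT state lies within trace distance $\exp(-c'n^{2\delta/3})$ of a state of Schmidt number at most $n-n^{1/2-\delta}$. Corollary~\ref{maps} is the dual statement for maps.

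Conversely, we construct PPT states of Schmidt number at least $n-n^{1/2+\delta}$ whose least eigenvalue is only polynomially small. The two results together determine the exponent of the deficit (Corollary~\ref{sharp}). We do not remove the dependence on $\lambda_{\min}$ from \eqref{bound}; see Question~\ref{open}.

The proof of \eqref{bound} studies the function $\log\det(G^*G+sI)$ for very small $s$. In Section~2 we show that it is concentrated when $G$ is a Gaussian matrix with PPT covariance. In Section~3 we show, by Schubert calculus, that it cannot grow in all directions of an affine family of dimension $400K^2$ unless the family nearly contains a matrix of corank $K$. Section~4 combines these two facts, and Section~5 gives the matching examples.

\section{A concentration inequality for all PPT states}

Fix a PPT state $\rho$ on $\C^n\otimes\C^n$ and put $r=n^2$. Write $\rho=\sum_{i=1}^r a_ia_i^*$, and let $A_i\in M_n$ correspond to $a_i$. Define
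\[
T:\C^r\to M_n,\qquad Tg=\sum_i g_iA_i .
\]
Then $TT^*=\rho$, so $T$ is a contraction into $(M_n,\|\cdot\|_2)$, and $\sum_i\|A_i\|_2^2=1$.

The PPT condition is used only through the next lemma. It is the familiar bound on the singlet fraction \cite{HH}, applied after a local filter.

\begin{lem}\label{ppt}
For all $U,P,Q\in M_n$,
\[
\sum_i|\Tr(UPA_iQ)|^2\le\|U\|^2\sum_i\|PA_iQ\|_2^2 .
\]
\end{lem}

\begin{proof}
The operator $\sigma=(UP\otimes Q^t)\rho(UP\otimes Q^t)^*$ is PPT. Let $\Omega=\sum_je_j\otimes e_j$, so that $F=(\Omega\Omega^*)^\Gamma$ is the flip. The left side equals
\[
\langle\Omega,\sigma\Omega\rangle=\Tr(\sigma^\Gamma F)\le\Tr\sigma^\Gamma=\sum_i\|UPA_iQ\|_2^2 .\qedhere
\]
\end{proof}

A \emph{standard Gaussian} vector or matrix has independent entries of density $\pi^{-1}e^{-|z|^2}$. In this section $g$ is standard Gaussian in $\C^r$. For a real function $f$ on $\C^r$ put
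\[
\partial_i=\partial/\partial g_i,\qquad|\partial f|^2=\sum_i|\partial_if|^2,\qquad\Delta f=\sum_i\partial_i\bar\partial_if .
\]

\begin{lem}\label{herbst}
Let $f$ be smooth, with bounded first and second derivatives. Suppose that $b,m\ge1$ and that everywhere
\[
|\partial f|^2\le b(1+\Delta f),\qquad \operatorname{Re}\sum_ig_i\partial_if\le m .
\]
Then $\Pr(|f-\E f|\ge t)\le2\exp(-t^2/(16bm))$ for $0\le t\le4m$.
\end{lem}

\begin{proof}
Let $\theta$ be real with $|\theta|\le1/(2b)$, and put $Z(\theta)=\E e^{\theta f}$. Gaussian integration by parts gives $\E\,\bar\partial_iH=\E\,g_iH$. Taking $H=e^{\theta f}\partial_if$ and summing over $i$, we get
\[
\E\,e^{\theta f}\bigl(\Delta f+\theta|\partial f|^2\bigr)\le mZ .
\]
Since $\theta|\partial f|^2\ge-(1+\Delta f)/2$, it follows that $\E\,e^{\theta f}\Delta f\le(2m+1)Z$. Hence $\E\,e^{\theta f}|\partial f|^2\le4bmZ$.

We finish with Herbst's argument (see \cite[Chapter 5]{Led}). The Gaussian logarithmic Sobolev inequality gives
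\[
\theta Z'-Z\log Z\le\theta^2\,\E\,e^{\theta f}|\partial f|^2\le4bm\theta^2Z .
\]
So $(\theta^{-1}\log Z)'\le4bm$, and $\log Z(\theta)\le\theta\,\E f+4bm\theta^2$. Apply Markov's inequality with $\theta=\pm t/(8bm)$.
\end{proof}

\begin{defn}
For $s>0$ and $g\in\C^r$, let $\psi_s(g)=\log\det(G^*G+sI)$, where $G=Tg$.
\end{defn}

The Lipschitz constant of $\psi_s$ can be of order $s^{-1/2}$. Nevertheless, the following bound depends only on $\log(1/s)$.

\begin{thm}\label{conc}
There is an absolute constant $c_0>0$ such that, for $M\ge1$ and $s=e^{-M}$,
\[
\Pr\bigl(|\psi_s-\E\psi_s|\ge n/10\bigr)\le4\exp(-c_0n/M^2).
\]
\end{thm}

\begin{proof}
For $t>0$ put $R_t=(G^*G+tI)^{-1}$ and $S_t=(GG^*+tI)^{-1}$. Differentiating, and using $I-GR_tG^*=tS_t$, we find
\[
\partial_i\psi_t=\Tr(R_tG^*A_i),\qquad
\Delta\psi_t=\sum_i\|B_{i,t}\|_2^2,\qquad B_{i,t}=t^{1/2}S_t^{1/2}A_iR_t^{1/2}.
\]
In particular,
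\begin{equation}\label{euler}
\Delta\psi_t\ge0,\qquad \sum_ig_i\partial_i\psi_t=\Tr(R_tG^*G)\in[0,n].
\end{equation}
The matrix $U_t=t^{1/2}R_tG^*$ has norm at most $1/2$. Since $G^*S_t^{1/2}=R_t^{1/2}G^*$,
\[
t\frac{d}{dt}\,\partial_i\psi_t=-t\Tr(R_t^2G^*A_i)=-\Tr(U_tB_{i,t}).
\]
Also $\partial_i\psi_1=\Tr(U_1A_i)$. Lemma~\ref{ppt} therefore gives
\[
\Bigl|t\frac{d}{dt}\,\partial\psi_t\Bigr|\le\frac12(\Delta\psi_t)^{1/2},\qquad|\partial\psi_1|\le\frac12 .
\]

Let $\Psi=M^{-1}\int_s^1\psi_t\,dt/t$, an average of the functions $\psi_t$. By integration and the Cauchy--Schwarz inequality,
\[
|\partial\psi_t|\le\frac12+\frac M2(\Delta\Psi)^{1/2}\qquad(s\le t\le1).
\]
The same bound holds for $|\partial\Psi|$. Thus both $f=\Psi$ and $f=\Psi+\psi_s$ satisfy
\[
|\partial f|^2\le2M^2(1+\Delta\Psi)\le2M^2(1+\Delta f).
\]
By \eqref{euler}, Lemma~\ref{herbst} applies to both with $b=2M^2$ and $m=2n$. Use it with deviation $n/20$, and note that $\psi_s$ is the difference of the two functions.
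\end{proof}

\section{Small singular values in affine families}

We first need a crude small-ball estimate. Sharp estimates in the centred case are due to Szarek \cite{Sz}.

\begin{lem}\label{small}
Let $X\in M_n$ be standard Gaussian and let $H\in M_n$ be fixed. For $1\le K\le n$ and $\tau>0$,
\[
\Pr\bigl(s_K(X+H)\le\tau\bigr)\le(n\tau)^{2K^2}.
\]
\end{lem}

\begin{proof}
Suppose $X+H$ has norm at most $\tau$ on a $K$-dimensional subspace. Choose a basis matrix of this subspace, and a set $J$ of $K$ rows whose minor has the largest modulus. By Cramer's rule the subspace has a basis $(x_j)_{j\in J}$ with $x_j(i)=\delta_{ij}$ for $i\in J$ and with all entries of modulus at most $1$. So each column of $X+H$ indexed by $J$ lies within $\tau\sqrt n$ of the span of the columns outside $J$.

Now fix $J$, condition on the columns outside $J$, and project onto a $K$-dimensional space orthogonal to them. The columns in $J$ become independent shifted standard Gaussian vectors in $\C^K$. Each has length at most $\tau\sqrt n$ with probability at most $(n\tau^2)^K$. Summing over $J$ gives the bound $n^K(n\tau^2)^{K^2}\le(n\tau)^{2K^2}$.
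\end{proof}

Before the main result of this section, we recall some classical facts. Let $Gr$ be the Grassmannian of $n$-planes in $\C^{2n}$, and fix a complete flag $(F_j)$. For a partition $\nu$ of an integer $N\le n$, the Schubert variety
\[
X_\nu=\{\Lambda\in Gr:\ \dim(\Lambda\cap F_{n+i-\nu_i})\ge i\ \text{ for all }i\}
\]
has codimension $N$. Let $\omega_\nu$ be the unique $U(2n)$-invariant form representing its class, and put $\omega=\omega_{(1)}$. Let $f^\nu$ be the number of standard Young tableaux of shape $\nu$, so that $\sum_\nu(f^\nu)^2=N!$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\begin{enumerate}
\item[F1.] (Pieri's rule.) $\omega^N=\sum_{|\nu|=N}f^\nu\omega_\nu$. This is an identity of forms, because invariant forms on $Gr$ are determined by their classes.

\item[F2.] (Crofton's formula \cite{St}.) Let $\gamma$ be a holomorphic map from an open ball $B\subset\C^N$ to $Gr$, and let $U\in U(2n)$ be Haar distributed. Almost surely $\gamma$ is transversal to $UX_\nu$, and
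\[
\int_B\gamma^*\omega_\nu=\E\,\#\{z\in B:\gamma(z)\in UX_\nu\}.
\]

\item[F3.] (Kleiman's transversality theorem, Giambelli's formula and the hook-content formula; see \cite{Fu}.) Suppose a $2n\times n$ matrix of linear forms has rank $n$ at every point of $\mathbb{CP}^N$. The resulting morphism $\mathbb{CP}^N\to Gr$ meets a generic $GL_{2n}(\C)$-translate of $X_\nu$ at exactly
\[
d_\nu=\frac{f^\nu}{N!}\prod_{(i,j)\in\nu}(n+j-i)\le\frac{f^\nu(2n)^N}{N!}
\]
points of $\mathbb{CP}^N$. Indeed, the quotient bundle pulls back to a bundle with total Chern class $(1-h)^{-n}$, so the count is the Schur polynomial of $\nu$ evaluated at $n$ ones.

\item[F4.] (Comparison principle \cite{BT}.) Let $u,w$ be continuous and plurisubharmonic near $\overline B$, with $u\ge w$ on $\partial B$. Then
\[
\int_{\{u<w\}}(dd^cw)^N\le\int_{\{u<w\}}(dd^cu)^N,
\]
the sets being taken in $B$. Moreover, $(dd^c\log^+|z|^2)^N$ is a probability measure on the unit sphere.
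\end{enumerate}

\begin{thm}\label{geom}
Let $K\ge1$ be an integer with $N=400K^2\le n$, and let $s>0$. Let $A:\C^N\to M_n$ be an affine map such that
\begin{equation}\label{far}
s_K(A(z))\ge n^{104}\sqrt s\qquad\text{for }|z|\le2 .
\end{equation}
Then $u(z)=\log\det(A(z)^*A(z)+sI)$ satisfies
\[
\min_{|z|=2}u\le\max_{|z|=1}u+\frac n2 .
\]
\end{thm}

\begin{proof}
Let $B=\{|z|<2\}$ and $\gamma(z)=\{(\sqrt s\,x,A(z)x):x\in\C^n\}\in Gr$. Then $u$ is plurisubharmonic and $\gamma^*\omega=dd^cu$. We bound the mass of $(dd^cu)^N$ on $B$ by treating the terms in F1 separately.

First, almost surely
\begin{equation}\label{count}
\#\{z\in B:\gamma(z)\in UX_\nu\}\le d_\nu .
\end{equation}
To see this, homogenize the $2n\times n$ matrix defining $\gamma$. Any finite set of transversal intersection points survives a small perturbation of this matrix. The $2n\times n$ matrices of rank less than $n$ have codimension $n+1>N$, so a generic perturbation has rank $n$ on all of $\mathbb{CP}^N$. Now F3 gives \eqref{count}.

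Call $\nu$ \emph{thin} if $\nu_{2K}<2K$, and \emph{thick} otherwise. Every box of a thin partition lies in one of the first $2K$ rows or the first $2K$ columns. Given a standard tableau of thin shape, record for each entry its row if that row is among the first $2K$, and its column otherwise. This word, on an alphabet of $4K$ letters, determines the tableau and its shape (compare \cite{BR}). Hence $\sum_{\nu\text{ thin}}f^\nu\le(4K)^N$. By F2 and \eqref{count},
\begin{equation}\label{thin}
\sum_{\nu\text{ thin}}f^\nu\int_B\gamma^*\omega_\nu
\le\frac{(2n)^N(4K)^{2N}}{N!}\le\Bigl(\frac{32eK^2n}{N}\Bigr)^N\le(0.22\,n)^N .
\end{equation}

Now let $\nu$ be thick, and suppose $\gamma(z)\in UX_\nu$ for some $z\in B$. Then $\dim(\gamma(z)\cap UF_n)\ge2K$. The random plane $UF_n$ may be realized as $\{(Y_1y,Y_2y):y\in\C^n\}$, where $Y_1,Y_2\in M_n$ are independent and standard Gaussian. So
\[
A(z)Y_1y=\sqrt s\,Y_2y
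\]
on a subspace of dimension $2K$. On a subspace of it of dimension at least $K$, the vector $Y_1y$ is also orthogonal to the $K-1$ lowest right singular vectors of $A(z)$. There \eqref{far} gives $n^{104}|Y_1y|\le\|Y_2\|\,|y|$. Consequently
\[
s_K(Y_1)\le n^{-104}\|Y_2\| .
\]
This last event does not involve $z$. We have $\Pr(\|Y_2\|_2>2n)\le2^{n^2}e^{-2n^2}\le e^{-n^2}$. By Lemma~\ref{small}, and since $n\ge N\ge400$, the event has probability at most
\[
e^{-n^2}+(2n^{-102})^{2K^2}\le20^{-N}.
\]
Using F2 and \eqref{count} again,
\begin{equation}\label{thick}
\sum_{\nu\text{ thick}}f^\nu\int_B\gamma^*\omega_\nu\le20^{-N}\sum_\nu f^\nu d_\nu\le(0.1\,n)^N .
\end{equation}
From F1, \eqref{thin} and \eqref{thick} we obtain $\int_B(dd^cu)^N<(n/3)^N$.

Suppose the conclusion of the theorem fails, and put
\[
w(z)=\max_{|z'|=1}u(z')+\frac n{30}+\frac n3\log^+|z|^2 .
\]
Since $\frac1{30}+\frac13\log4<\frac12$, we have $u>w$ on $\partial B$. On the unit sphere $u<w$. Then F4 gives $\int_B(dd^cu)^N\ge(n/3)^N$, a contradiction.
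\end{proof}

\section{Schmidt numbers and decomposability}

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\rho$ be a PPT state on $\C^n\otimes\C^n$ with $\lambda=\lambda_{\min}(\rho)>0$. If $K\ge1$ is an integer and
\[
K\log^{3/2}(1/\lambda)\le c\sqrt n,
\]
then $\SN(\rho)\le n-K$.
\end{thm}

\begin{proof}
Put $N=400K^2$, and define $s$ and $M$ by
\[
\sqrt s=\lambda n^{-110},\qquad M=\log(1/s).
\]
Since $\lambda\le n^{-2}$, we have $M\le112\log(1/\lambda)$. By taking $c$ small we may thus assume that $NM^3/n$ is less than any prescribed absolute constant. In particular $n$ is large and $N\le n$.

Suppose $\SN(\rho)>n-K$. We shall construct an affine family contradicting Theorem~\ref{geom}.

\medskip
\emph{Step 1: a witness.} By separation there is a hermitian operator $W$ on $(M_n,\|\cdot\|_2)$ with $\|W\|=1$ such that
\[
\Tr(W\rho)<0,\qquad\langle A,WA\rangle\ge0\ \text{ whenever }\operatorname{rank}A\le n-K .
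\]
Testing on the matrix units shows that $\Tr W\ge0$. So $W$ has an eigenvalue at least $n^{-2}$.

Let $T$ be as in Section~2 and put $W'=T^*WT$. Then $\Tr W'<0$. Also $T$ is invertible with $\|T^{-1}\|^2=1/\lambda$, so $W'$ has an eigenvalue at least $\lambda n^{-2}$.

The matrices of rank at most $n-K$ form an algebraic cone of codimension $K^2$. This cone meets every subspace of dimension $K^2+1$ nontrivially. Hence $W'$ has at most $K^2$ negative eigenvalues. Let $-\beta<0$ be the least one, with unit eigenvector $v$, and write the positive part of $W'$ as $\beta P$. From $\Tr W'<0$ we get
\begin{equation}\label{witness}
W'\le\beta(P-vv^*),\qquad Pv=0,\qquad\Tr P\le K^2,\qquad\beta\ge\frac{\lambda}{n^2K^2}\ge\frac{\lambda}{n^3}.
\end{equation}

\medskip
\emph{Step 2: a random affine family.} Let $Y$ be a standard Gaussian $r\times N$ matrix, and put $J=(I+P)^{-1/2}Y$. The matrix
\[
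D=(P+vv^*)^{1/2}(I+P)^{-1/2}
\]
satisfies $\|D\|\le1$ and $\|D\|_2^2\le K^2+1\le N$. By Chevet's inequality, $\E\|DY\|$ is at most an absolute constant times $\|D\|_2+\sqrt N\|D\|$ (see \cite[Section 8.7]{Ver}). Also $\E\|Y\|_2^2\le n^3$. So there is an absolute constant $C\ge1$ such that, with probability at least $1/2$,
\begin{equation}\label{norms}
\|DY\|\le C\sqrt N,\qquad\|J\|\le2n^{3/2}.
\end{equation}
Put $t=5C\sqrt N$ and
\[
A(z)=T(tv+Jz)\qquad(z\in\C^N).
\]

Assume \eqref{norms} and let $|z|\le2$. Then
\[
\langle Jz,PJz\rangle+|\langle v,Jz\rangle|^2=|DYz|^2\le4C^2N .
\]
By \eqref{witness},
\[
\langle A(z),WA(z)\rangle\le\beta(4C^2N-9C^2N)\le-\beta .
\]
Moreover $\|A(z)\|_2\le t+4n^{3/2}\le n^2$. Let $A'$ be obtained from $A(z)$ by setting its $K$ smallest singular values to zero. Then
\[
\beta\le\langle A',WA'\rangle-\langle A(z),WA(z)\rangle\le2n^2\sqrt K\,s_K(A(z))\le n^3s_K(A(z)).
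\]
Thus $s_K(A(z))\ge\lambda n^{-6}=n^{104}\sqrt s$. So \eqref{norms} implies \eqref{far}.

\medskip
\emph{Step 3: concentration on whole spheres.} Let $\mu$ be the mean of $\psi_s$ for the standard Gaussian measure. Fix a unit vector $z\in\C^N$ and $\tau\in\{t,t/2\}$. The vector $\tau v+Jz$ is Gaussian with mean $\tau v$ and covariance $(I+P)^{-1}$. Since $Pv=0$, its density with respect to the standard Gaussian measure is
\[
\det(I+P)\exp\bigl(-\langle g,Pg\rangle+2\tau\operatorname{Re}\langle v,g\rangle-\tau^2\bigr).
\]
The $L^2$ norm of this density is at most $e^{K^2+t^2}$. Theorem~\ref{conc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{point}
\Pr\bigl(|\psi_s(\tau v+Jz)-\mu|\ge n/10\bigr)\le2\exp\Bigl(K^2+25C^2N-\frac{c_0n}{2M^2}\Bigr).
\end{equation}

Take a net of mesh $\eta=\sqrt s/(40n)$ in the unit sphere of $\C^N$, with at most $(3/\eta)^{2N}\le e^{2NM}$ points. Since $NM^3/n$ is small, the sum of \eqref{point} over the net and both values of $\tau$ is less than $1/4$. We may therefore fix $Y$ for which \eqref{norms} holds and none of these events occurs.

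The function $x\mapsto\log(x^2+s)$ is $s^{-1/2}$-Lipschitz, so $\psi_s$ is $\sqrt{n/s}$-Lipschitz. Moving $z$ by $\eta$ thus changes $\psi_s(\tau v+Jz)$ by at most $\sqrt{n/s}\cdot2n^{3/2}\eta=n/20$. Hence
\begin{equation}\label{sphere}
|\psi_s(\tau v+Jz)-\mu|\le0.15\,n\qquad\text{for all }|z|=1,\ \tau\in\{t,t/2\}.
\end{equation}

\medskip
\emph{Step 4: growth.} Let $u(z)=\psi_s(tv+Jz)$, the function in Theorem~\ref{geom}. By \eqref{sphere},
\[
\max_{|z|=1}u\le\mu+0.15\,n .
\]
Now let $|z|=2$ and put $g=\frac t2v+J\frac z2$, so that $A(z)=2Tg$. Let $x_j=s_j(Tg)$. By \eqref{far} we have $x_j^2\ge2s$ for $j\ge K$. Since $K\le n/400$,
\[
u(z)-\psi_s(g)=\sum_j\log\frac{4x_j^2+s}{x_j^2+s}\ge(n-K)\log3\ge n .
\]
With \eqref{sphere} this gives $\min_{|z|=2}u\ge\mu+0.85\,n$. The two bounds differ by $0.7\,n$, contrary to Theorem~\ref{geom}.
\end{proof}

Adding white noise makes the theorem applicable to all PPT states, and duality turns it into a statement about maps.

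\begin{cor}\label{maps}
Let $0<\varepsilon\le n^{-2}$, and let $K\ge1$ be an integer with $K\log^{3/2}(2/\varepsilon)\le c\sqrt n$.
\begin{enumerate}
\item Every PPT state $\rho$ on $\C^n\otimes\C^n$ satisfies $\SN(\rho+\varepsilon I)\le n-K$.
\item For every $(n-K)$-positive map $\phi:M_n\to M_n$, the map
\[
X\longmapsto\phi(X)+\varepsilon\,\Tr(\phi(I))\,\Tr(X)\,I
\]
is decomposable.
\end{enumerate}
In particular, for fixed $\delta\in(0,1/2)$ and large $n$, one may take $K=\lceil n^{1/2-\delta}\rceil$ and $\varepsilon=\exp(-c'n^{2\delta/3})$, with $c'>0$ absolute.
\end{cor}

\begin{proof}
The state $(\rho+\varepsilon I)/(1+\varepsilon n^2)$ is PPT and has least eigenvalue at least $\varepsilon/2$. So Theorem~\ref{main} gives (1).

By (1), $\Tr\bigl(C_\phi(\rho+\varepsilon I)\bigr)\ge0$ for every PPT state $\rho$. Equivalently, $C_\phi+\varepsilon\Tr(C_\phi)I$ pairs nonnegatively with all PPT states. This is the Choi matrix of the map in (2), which is therefore decomposable.
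\end{proof}

\begin{rem}
If Lemma~\ref{ppt} fails for a state, then a local filter turns it into a state with singlet fraction greater than $1/n$. Such a state is distillable \cite{HH}. Hence Theorem~\ref{main} holds for every undistillable state, whether or not it is PPT.
\end{rem}

\begin{exmp}
The eigenvalue hypothesis alone forces no deficit. For $\eta=1/(2n)$, the isotropic state $(1-\eta)\Omega\Omega^*/n+\eta I/n^2$ has least eigenvalue $1/(2n^3)$. Its singlet fraction exceeds $(n-1)/n$, so its Schmidt number is $n$ \cite{TH}. A PPT state with the same least eigenvalue has a deficit of order at least $\sqrt n/\log^{3/2}n$.
\end{exmp}

\section{Sharpness of the exponent}

The states of \cite{JL} are exponentially close to separable states, so they do not show that Theorem~\ref{main} is sharp. We adapt their idea, which is to add a generic vector to an operator of small rank whose partial transpose is positive definite. They use symmetric powers of $\C^2$ and a dimension count. We use symmetric powers of $\C^{D+1}$ and a quantitative argument.

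\begin{lem}\label{base}
Let $D\ge1$ be an integer and $d=\lceil Dn^{1/D}\rceil$. There is an operator $\sigma$ on $\C^n\otimes\C^n$ with
\[
0\le\sigma\le I,\qquad\operatorname{rank}\sigma\le2^D(D+1)n,\qquad\sigma^\Gamma\ge4^{-d}I .
\]
\end{lem}

\begin{proof}
Let $p$ be the least integer with $n_0=\binom{p+D}D\ge n$. Since $\binom{d+D}D\ge(d/D)^D\ge n$, we have $1\le p\le d$. Minimality of $p$ gives $n_0\le(D+1)n$.

Let $S=\operatorname{Sym}^p(\C^{D+1})$, which has dimension $n_0$. Let $\sigma_0$ be the projection of $S\otimes S$ onto $\operatorname{Sym}^{2p}(\C^{D+1})$. Its rank is $\binom{2p+D}D\le2^Dn_0$.

The projection $\sigma_0$ is the average of all permutations of the $2p$ tensor factors. Group these by the number $j$ of factors moved from the first half to the second. This gives
\[
\sigma_0=\binom{2p}p^{-1}\sum_{j=0}^p\binom pj^2\Phi_j,
\]
where $\Phi_j$ is the compression to $S\otimes S$ of the swap of $j$ pairs of factors. Each $\Phi_j^\Gamma$ is positive semi-definite, and $\Phi_0=I$. So $\sigma_0^\Gamma\ge4^{-p}I$.

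Finally, compress both copies of $S$ to an $n$-dimensional subspace spanned by real vectors.
\end{proof}

\begin{thm}\label{lower}
Let $D$ and $d$ be as above, and let $K$ be an integer with $0<K<n$ and $K^2\ge2^{D+1}(D+1)n$. There is a PPT state $\rho$ on $\C^n\otimes\C^n$ with
\[
\SN(\rho)>n-K,\qquad\lambda_{\min}(\rho)\ge10^{-7}\,16^{-d}\,n^{-14}.
\]
\end{thm}

\begin{proof}
Take $\sigma$ from Lemma~\ref{base}. Let $V\subset M_n$ be its range and $q=\dim V$, so that $K^2\ge2q$. Put
\[
\alpha=\frac{4^{-d}}{4n^2},\qquad L=\sqrt{\frac{8n^2}\alpha},\qquad\tau=\frac1{50n^2L},\qquad\varepsilon=\frac{\alpha\tau^2}{4n^2}.
\]

The ball of radius $2L$ in $V$ has a $\tau$-net of at most $(6L/\tau)^{2q}$ points. Let $X\in M_n$ be standard Gaussian. By Lemma~\ref{small}, the probability that $s_K(X+H)\le2\tau$ for some $H$ in the net is at most
\[
(6L/\tau)^{2q}(2n\tau)^{4q}=(24n^2L\tau)^{2q}<1/4 .
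\]
Also $\Pr(\|X\|_2>2n)\le1/4$. Fix $X$ avoiding both events, and let $E$ be its component orthogonal to $V$. Since $2n\le L$,
\begin{equation}\label{generic}
\|E\|_2\le2n,\qquad s_K(E+H)\ge\tau\quad\text{for all }H\in V\text{ with }\|H\|_2\le L .
\end{equation}
In particular $E\neq0$. Let $e\in\C^n\otimes\C^n$ correspond to $E$, and set
\[
\rho_0=\sigma+\alpha\,ee^*+\varepsilon I .
\]
Since $\|(ee^*)^\Gamma\|\le\|ee^*\|_2\le4n^2$, the operator $\rho_0$ is PPT. Also $\Tr\rho_0\le2n^2$. So $\rho=\rho_0/\Tr\rho_0$ has least eigenvalue at least $\varepsilon/(2n^2)\ge10^{-7}16^{-d}n^{-14}$.

Write a matrix of rank at most $n-K$ as $xE+H+Z$, with $x\in\C$, $H\in V$ and $Z\perp V+\C E$. If $\|H\|_2<L|x|$, then \eqref{generic} forces $\|Z\|_2\ge\tau|x|$. In all cases, therefore,
\[
|x|^2\le L^{-2}\|H\|_2^2+\tau^{-2}\|Z\|_2^2 .
\]
Suppose that $\rho_0$ has a decomposition into such matrices $x_jE+H_j+Z_j$. Compressing $\rho_0$ to the three orthogonal subspaces and taking traces, we get
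\[
\sum_j|x_j|^2\ge\alpha,\qquad\sum_j\|H_j\|_2^2\le2n^2,\qquad\sum_j\|Z_j\|_2^2\le\varepsilon n^2 .
\]
Then $\alpha\le2n^2L^{-2}+\varepsilon n^2\tau^{-2}=\alpha/2$, which is absurd.
\end{proof}

\begin{defn}
For $0<\lambda\le n^{-2}$, let $\kappa(n,\lambda)$ be the largest Schmidt number of a PPT state $\rho$ on $\C^n\otimes\C^n$ with $\lambda_{\min}(\rho)\ge\lambda$.
\end{defn}

\begin{cor}\label{sharp}
For each $\delta\in(0,1/2)$ there are constants $C_\delta,c_\delta>0$ such that, for all large $n$,
\[
n-n^{1/2+\delta}\le\kappa(n,n^{-C_\delta})\le n-\frac{c_\delta\sqrt n}{\log^{3/2}n}.
\]
If $\log(1/\lambda_n)/\log n\to\infty$ and $\log(1/\lambda_n)=n^{o(1)}$, then
\[
\kappa(n,\lambda_n)=n-n^{1/2+o(1)}.
\]
\end{cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{main}. For the lower bounds take $D=\lfloor\delta\log_2n\rfloor$ and $K=\lfloor n^{1/2+\delta}\rfloor$ in Theorem~\ref{lower}. For large $n$ the condition on $K$ holds. Also $n^{1/D}\le2^{2/\delta}$, so $d\le2^{2/\delta}\log_2n$, and the least eigenvalue is at least $n^{-C_\delta}$ for a suitable $C_\delta$. For the last assertion, note that $\lambda_n\le n^{-C_\delta}$ eventually, for each fixed $\delta$.
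\end{proof}

Our argument gives no exact bound for singular states, or for states with $\lambda_{\min}$ below about $\exp(-n^{1/3})$. For these it gives only the approximation in Corollary~\ref{maps}. This leaves the following question open.

\begin{quest}\label{open}
Is there $c>0$ such that every $(n-\lfloor c\sqrt n\rfloor)$-positive map on $M_n$ is exactly decomposable?
\end{quest}

By Corollary~\ref{maps}, an indecomposable $(n-n^{1/2-\delta})$-positive map, if one exists in large dimensions, must lie stretched-exponentially close to the decomposable cone.

\end{document}
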